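\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\est}{e_{\mathrm{st}}}
\newcommand{\eps}{\varepsilon}

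\title{Stable displacement energy of balls and tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we compute the stable displacement energy of every standard ball in $\CP^n$, of its boundary, and of its complement. The values coincide with the lower bounds that Dickstein and Ganor derived from the torsion of relative symplectic cohomology over the Novikov ring. In an arbitrary closed symplectic $2n$-manifold, we show that the stable displacement energy of a ball equals its capacity as soon as the ball can be enlarged by a factor greater than $(n+1)/n$, and this factor is optimal.

We also treat the tubes around all linear subspaces of $\CP^n$. After stabilization by a torus, the displacement energy of such a tube is a piecewise linear function of its size, which is computed by the Euclidean algorithm.
\end{abstract}

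\tableofcontents

\section{Introduction}

\subsection{Background: Displacement energy and Novikov torsion}

Let $X$ be a compact subset of a symplectic manifold $M$. The \emph{displacement energy} of $X$, introduced by Hofer~\cite{Hofer}, is the infimum of the Hofer norms of the Hamiltonian diffeomorphisms that move $X$ off itself. It can be infinite for reasons of topology or packing. Some of these obstructions disappear when $X$ is replaced by $X\times S^1\subset M\times T^*S^1$. The displacement energy of this product is called the \emph{stable displacement energy} $\est(X)$; see Schlenk~\cite{Schlenk}.

Floer theory gives several lower bounds for $\est(X)$ when $M$ is closed. One is the Gromov width, by a theorem of Usher~\cite{Usher}. Another is the spectral capacity; see Cant--Zhang~\cite{CZ}. A third comes from the relative symplectic cohomology $SH_M(X)$ of Varolgunes~\cite{Var}, which is a module over the Novikov ring. Dickstein--Ganor~\cite{DG}, extending an observation of Varolgunes, proved that
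\begin{equation}\label{eq:torsion}
    \est(X)\geq \inf\{a>0 \mid T^a\cdot SH_M(X)=0\}.
\end{equation}
To decide whether such a bound is the true value, one has to construct displacements that waste no energy.

The basic test case is the standard closed ball $B_\Delta$ of capacity $\Delta\in(0,1)$ in $\CP^n$, where a line has area $1$. By Gromov's two-ball theorem~\cite{Gromov}, it is displaceable only for $\Delta<1/2$. For $n\geq 2$, the complement $\CP^n\setminus\Int B_\Delta$ contains a hyperplane and is never displaceable. On the other hand, Entov--Polterovich~\cite{EP} showed that the ball is stably displaceable exactly for $\Delta<n/(n+1)$, and the complement exactly for $\Delta>n/(n+1)$.

Dickstein and Ganor computed the right-hand side of \eqref{eq:torsion} for these sets. In particular, they proved the following estimate \cite[\S1.4]{DG}, which also applies to the ball and to its complement:
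\begin{equation}\label{eq:DG}
    \est(\partial B_\Delta)\geq
    \begin{cases}
        \Delta & \text{if } \Delta<\frac{n}{n+1},\\
        n(1-\Delta) & \text{if } \Delta>\frac{n}{n+1}.
    \end{cases}
\end{equation}
When $\Delta<1/2$ or $n=1$, an ordinary displacement shows that equality holds. To our knowledge, the energies in all the other cases have not been determined.

\subsection{Our results}

Our first result determines them.

\begin{theorem}[Balls in $\CP^n$, \S\ref{subsec:proofs}]\label{thm:ball}
Let $n\geq 1$.
\begin{enumerate}
    \item If $0<\Delta<n/(n+1)$, then $\est(B_\Delta)=\est(\partial B_\Delta)=\Delta$.
    \item If $n/(n+1)<\Delta<1$, then $\est(\CP^n\setminus\Int B_\Delta)=\est(\partial B_\Delta)=n(1-\Delta)$.
\end{enumerate}
\end{theorem}

Thus the stable displacement energy of the ball does not notice the two-ball obstruction at $\Delta=1/2$. The displacement in (1) can be carried out inside a larger ball, and this gives a statement for other manifolds. We write $B^{2n}(R)\subset\bC^n$ for the closed ball of capacity $R$.

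\begin{theorem}[Balls in closed manifolds, \S\ref{subsec:general}]\label{thm:general}
Let $W$ be a closed symplectic $2n$-manifold and $\iota\colon \Int B^{2n}(R)\to W$ a symplectic embedding. If $0<\Delta<\frac{n}{n+1}R$, then
\begin{equation}
    \est\bigl(\iota(B^{2n}(\Delta))\bigr)=\Delta.
\end{equation}
\end{theorem}

The example $W=\CP^n$ shows that the constant $n/(n+1)$ cannot be increased.

Balls and their complements are the two extreme members of a family. For $1\leq k\leq n$ and $0<\delta<1$, we set
\begin{equation}
    X_{k,\delta}\coloneqq\bigl\{[z]\in\CP^n \bigm| |z_0|^2+\dots+|z_{k-1}|^2\leq\delta|z|^2\bigr\}.
\end{equation}
This is a tube around a linear subspace of codimension $k$. Up to a permutation of the coordinates, $X_{n,\delta}$ is $B_\delta$ and $X_{1,\delta}$ is $\CP^n\setminus\Int B_{1-\delta}$. For $r\geq 1$, we denote by $e_r(X)$ the displacement energy of $X\times\bT^r$ in $M\times T^*\bT^r$, so that $e_1=\est$.

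\begin{theorem}[Tubes, \S\ref{subsec:proofs}]\label{thm:tube}
Assume that $\delta<k/(n+1)$. Then
\begin{equation}\label{eq:formula}
    e_r(X_{k,\delta})=\max_{s\in\bZ_{\geq 1}}\left(s\delta-\left\lfloor\frac{sk}{n+1}\right\rfloor\right)
\end{equation}
for every $r\geq n$. If $k$ or $n+1-k$ divides $n+1$, then \eqref{eq:formula} holds for every $r\geq 1$. For $\delta\geq k/(n+1)$, all the energies $e_r(X_{k,\delta})$ are infinite.
\end{theorem}

For example, the tube of codimension $3$ in $\CP^7$ has energy $2\delta$ for $\delta\leq 1/3$ and $5\delta-1$ for $1/3\leq\delta<3/8$. We have not been able to reach the value \eqref{eq:formula} with a single circle for every $k$, and we leave this as a conjecture.

\begin{conjecture}
The equality \eqref{eq:formula} holds with $r=1$ for all $1\leq k\leq n$ and $\delta<k/(n+1)$.
\end{conjecture}

Dickstein and Ganor observed that the torsion of $SH_{\CP^n}(\CP^n\setminus\Int B_\Delta)$ changes its behavior at each of the values $\Delta=j/(j+1)$. They asked how this is related to the displaceability of the ball \cite[\S1.2]{DG}. Our construction gives these thresholds the following meaning. Let $U(n-j)$ act linearly on $n-j$ of the $n$ coordinates of the ball.

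\begin{corollary}[Intermediate thresholds, \S\ref{subsec:proofs}]\label{cor:equivariant}
Let $1\leq j\leq n$. The set $B_\Delta\times S^1\subset\CP^n\times T^*S^1$ can be displaced by a $U(n-j)$-invariant Hamiltonian if and only if $\Delta<j/(j+1)$. In that case, the infimum of the energies of such Hamiltonians is $\Delta$.
\end{corollary}

\begin{remark}
We indicate the origin of the ideas that we use.
\begin{enumerate}
    \item Toric fibers were displaced by permutations of coordinates in Biran--Entov--Polterovich~\cite{BEP}, and inside two-dimensional reduced spaces by the probes of McDuff~\cite{McDuff} and Abreu--Borman--McDuff~\cite{ABM}. The exchange of two blocks of coordinates in Section~\ref{sec:exchange} is a quantitative relative of these moves.
    \item Suspensions of Hamiltonian loops are the source of stable displaceability in \cite{EP}. We use them only to conjugate other maps, so that they cost no energy.
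    \item The lower bound in Theorem~\ref{thm:tube} is an instance of the inequality between spectral capacity and stable displacement energy (cf.\ \cite{Usher,CZ}), and we include a proof. The estimate \eqref{eq:DG} is used only for the sphere $\partial B_\Delta$ in Theorem~\ref{thm:ball}.
\end{enumerate}
\end{remark}

\subsection{Organization of this paper}

Section~\ref{sec:exchange} constructs the elementary move. In Section~\ref{sec:twist}, we combine such moves along the Euclidean algorithm, using one circle for each move. Section~\ref{sec:lower} gives the matching lower bound. In Section~\ref{sec:onecircle}, we construct the displacements that need only one circle and complete the proofs. The properties of spectral invariants that we quote are listed in Appendix~\ref{app:spectral}.

\subsection*{Notation}

We write $\varphi_H^t$ for the flow of a Hamiltonian $H$, and $\Ham(M)$ for the group of time-one maps of compactly supported Hamiltonians. The \emph{energy} of $H$ is $\int_0^1(\max H_t-\min H_t)\,dt$. The Hofer norm $\|g\|$ is the infimum of the energies of the Hamiltonians generating $g$.

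We set $\bT^r=(\bR/\bZ)^r$, use coordinates $(\theta,p)$ on $T^*\bT^r$, and identify $\bT^r$ with $\{p=0\}$. Signs are chosen so that $\dot p=-\partial H/\partial\theta$. Multiplying a Hamiltonian by a cutoff function of a new variable $p_{r+1}$ shows that $e_{r+1}\leq e_r$.

Throughout, $N\coloneqq n+1$. On $\CP^n$, we set $\mu_i\coloneqq|z_i|^2/|z|^2$ for $0\leq i\leq n$. These functions generate the standard torus action, their flows have period $1$, and their sum is $1$. A \emph{block} is a subset $A\subset\{0,\dots,n\}$, and we call $\mu_A\coloneqq\sum_{i\in A}\mu_i$ its \emph{mass}.

\section{Exchange of two blocks}\label{sec:exchange}

In this section, we exchange the masses of two blocks at the cost of the smaller mass.

\subsection{Flipping two caps}

We identify $\mathfrak{su}(2)^*$ with $\bR^3$, with coordinates $\xi=(\xi_1,\xi_2,\xi_3)$. We normalize the Poisson structure so that the flow of $\xi_i$ is the rotation of period $1$ about the $i$-th axis. The symplectic leaves are the spheres $\{|\xi|=R\}$. The area form on such a sphere is $\pm d\xi_3\wedge d\phi$, where $\phi\in\bR/\bZ$ is the longitude. In particular, the zone between two parallel planes meeting the sphere has area equal to their distance.

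Let $\rho(\xi)\coloneqq(\xi_1,-\xi_2,-\xi_3)$. This is the time-one map of $\xi_1/2$.

\begin{lemma}\label{lem:flip}
For $c\geq 0$ and $\eps>0$, there is a smooth function $G$ on the unit ball of $\bR^3$ such that $\max G-\min G\leq c+\eps$ and
\begin{equation}
    \varphi_G^1=\rho\quad\text{on}\quad C\coloneqq\{\xi \mid |\xi|-|\xi_3|\leq c\}.
\end{equation}
\end{lemma}

\begin{proof}
If $c\geq 1$, we take $G=\xi_1/2$. Otherwise, increasing $c$ slightly and decreasing $\eps$, we may assume that $0<c<c+\eps<1$. Choose $c<c_1<c_2<c+\eps$. We first construct a Poisson automorphism $\kappa$ that commutes with $\rho$ and maps $C$ into the slab $\{|\xi_1|\leq c_2\}$.

On the upper hemisphere of radius $R\in[c_1,1]$, we use the coordinates $I\coloneqq R-\xi_3\in[0,R]$ and $\phi$. The part of $C$ in this hemisphere is the cap $\{I\leq c\}$. Since
\begin{equation}
    \xi_1=\sqrt{I(2R-I)}\,\cos 2\pi\phi,
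\end{equation}
the part of the slab in this hemisphere has the form $\{I\leq w(R,\phi)\}$, where $w$ is continuous and $0<w\leq R$. Its area is $\int_0^1w\,d\phi=\min(c_2,R)>c$. Approximating $cw/\min(c_2,R)$ and normalizing the integral, we find a smooth function $u(R,\phi)$ with
\begin{equation}
    0<u<w,\qquad \int_0^1u(R,\phi)\,d\phi=c.
\end{equation}

Since $u-c$ has mean zero, there is a smooth function $f(R,\phi)$ whose Hamiltonian equations are $\dot I=u-c$ and $\dot\phi=0$. We multiply $f$ by two cutoff functions. The first has compact support in $\{0<I<R\}$ and equals $1$ near the set of points at which $I$ lies between $c$ and $u(R,\phi)$. The second depends only on $R$, vanishes near $R=c_1$, and equals $1$ for $R\geq c_2$. We extend the product by zero to the upper half-ball, and then to a $\rho$-invariant function on the ball. Let $\kappa$ be its time-one map. It commutes with $\rho$.

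On a sphere of radius $R\geq c_2$, the map $\kappa$ fixes the north pole and sends the circle $\{I=c\}$ to $\{I=u\}$. Hence it sends the upper cap onto $\{I\leq u\}$, which lies in the slab. The lower cap is also sent into the slab, by symmetry. A sphere of radius $R\leq c_2$ is preserved by $\kappa$ and lies entirely in the slab. Thus $\kappa$ has the required properties.

Now choose a smooth function $\chi\colon\bR\to[-c-\eps,c+\eps]$ with $\chi(t)=t$ near $[-c_2,c_2]$, and set $G\coloneqq\frac12\,\chi\circ\xi_1\circ\kappa$. The time-one map of $\frac12\chi(\xi_1)$ equals $\rho$ on the slab. Therefore $\varphi^1_G=\kappa^{-1}\rho\kappa=\rho$ on $C$.
\end{proof}

\subsection{Passing to projective space}

We pull $G$ back by a moment map, as in the theory of collective motion of Guillemin--Sternberg~\cite{GS}.

\begin{proposition}\label{prop:exchange}
Let $A,B$ be disjoint non-empty blocks of the same cardinality. For $c\geq0$ and $\eps>0$, there is $g\in\Ham(\CP^n)$ with $\|g\|\leq c+\eps$ such that the following hold.
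\begin{enumerate}
    \item The map $g$ preserves $\mu_A+\mu_B$, as well as $\mu_i$ for each $i\notin A\cup B$.
    \item If $\min(\mu_A(x),\mu_B(x))\leq c$, then $\mu_A(gx)=\mu_B(x)$ and $\mu_B(gx)=\mu_A(x)$.
\end{enumerate}
Moreover, $g$ is generated by a Hamiltonian of energy at most $c+\eps$ that is invariant under the unitary group of the coordinates outside $A\cup B$.
\end{proposition}

\begin{proof}
Write $a,b\in\bC^{|A|}$ for the components of $z$ in the blocks $A,B$. The group $SU(2)$ acts on the pair $(a,b)\in\bC^{|A|}\otimes\bC^2$, and hence on $\CP^n$. With the appropriate sign in the second entry, its moment map is
\begin{equation}
    \Phi=\frac{1}{|z|^2}\left(\operatorname{Re}\langle a,b\rangle,\ \pm\operatorname{Im}\langle a,b\rangle,\ \frac{|a|^2-|b|^2}{2}\right).
\end{equation}
The normalization agrees with ours, because the flow of $\Phi_3=(\mu_A-\mu_B)/2$ rotates $\langle a,b\rangle$ with period $1$.

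Take $G$ from Lemma~\ref{lem:flip}, and let $g$ be the time-one map of $G\circ\Phi$. This Hamiltonian has the stated energy and invariance. It commutes with all $SU(2)$-invariant functions, which gives (1).

By the Cauchy--Schwarz inequality, $|\Phi|^2\leq\mu_A\mu_B+\Phi_3^2=(\mu_A+\mu_B)^2/4$. Hence
\begin{equation}
    |\Phi|-|\Phi_3|\leq\min(\mu_A,\mu_B).
\end{equation}
Since $\Phi$ is a Poisson map, we have $\Phi\circ g=\varphi_G^1\circ\Phi$. For $x$ as in (2), it follows that $\Phi(gx)=\rho(\Phi(x))$. Thus $\mu_A-\mu_B$ changes sign, and (2) follows from (1).
\end{proof}

\begin{definition}
We call a map $g$ as in Proposition~\ref{prop:exchange} an \emph{exchange of $A$ and $B$ with cap $c$}.
\end{definition}

\section{Twisting by circle actions}\label{sec:twist}

An exchange does not move every point of a tube out of the tube. In this section, we use an additional variable $p$ to record how a mass has changed.

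\subsection{A displacement criterion}

Let $M$ be a symplectic manifold. We call a function $F\colon M\to\bR$ \emph{periodic} if its Hamiltonian flow is complete and $\varphi_F^1=\id$. On $\CP^n$, every integral linear combination of the $\mu_i$ is periodic, and its flow preserves all the masses.

\begin{definition}
Let $g\in\Ham(M)$ and let $F$ be periodic. A pair of points $(x,x')$ is a \emph{$(g,F)$-step} if $F(x')=F(x)$ and $x'=\varphi_F^{-\theta}g\varphi_F^\theta(x)$ for some $\theta\in\bR/\bZ$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $X\subset M$ be compact, let $g_1,\dots,g_r\in\Ham(M)$, and let $F_1,\dots,F_r$ be periodic functions. Assume that there is no sequence $x_0,\dots,x_r$ with $x_0,x_r\in X$ in which $(x_{j-1},x_j)$ is a $(g_j,F_j)$-step for every $j$. Then
\begin{equation}
    e_r(X)\leq\|g_1\|+\dots+\|g_r\|.
\end{equation}
\end{proposition}

\begin{proof}
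Let $\mathbf{e}_j$ be the $j$-th basis vector of $\bR^r$. Consider the map
\begin{equation}
    \Theta_j(x,\theta,p)\coloneqq\bigl(\varphi_{F_j}^{\theta_j}(x),\ \theta,\ p-F_j(x)\mathbf{e}_j\bigr).
\end{equation}
It is locally the time-one map of $\theta_jF_j$, and it is well defined because $F_j$ is periodic. Hence it is a symplectomorphism of $M\times T^*\bT^r$. The conjugate $\hat g_j\coloneqq\Theta_j^{-1}\circ(g_j\times\id)\circ\Theta_j$ is given by
\begin{equation}
    \hat g_j(x,\theta,p)=\bigl(x',\ \theta,\ p+(F_j(x')-F_j(x))\mathbf{e}_j\bigr),\qquad x'=\varphi_{F_j}^{-\theta_j}g_j\varphi_{F_j}^{\theta_j}(x).
\end{equation}
In the composite $\hat g_r\circ\dots\circ\hat g_1$, only the $j$-th factor changes $p_j$. A point of $X\times\bT^r$ whose image lies in $X\times\bT^r$ would therefore give a sequence of the excluded kind. So the composite displaces $X\times\bT^r$.

Let $G_t$ be a compactly supported Hamiltonian generating $g_j$. We may assume that $\min G_t\leq0\leq\max G_t$. Then $\hat g_j$ is generated by $G_t(\varphi_{F_j}^{\theta_j}(x))$, which has the same energy, is independent of $p$, and has compact support in $(x,\theta)$. The trajectories starting on $X\times\bT^r$ remain in a bounded range of $p$. We multiply each of these Hamiltonians by a compactly supported function of $p$ with values in $[0,1]$ that equals $1$ near this range. This changes neither the energies nor the motion of $X\times\bT^r$, and the inequality follows.
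\end{proof}

We record the case $r=1$ separately.

\begin{corollary}\label{cor:criterion}
Let $F$ be periodic and let $X$ be a compact set invariant under its flow. Assume that $g\in\Ham(M)$ satisfies $F(gx)\neq F(x)$ whenever $x$ and $gx$ both lie in $X$. Then $\est(X)\leq\|g\|$.
\end{corollary}

\begin{proof}
If $(x,x')$ is a $(g,F)$-step with $x,x'\in X$, then the point $\varphi_F^\theta(x)$ violates the assumption.
\end{proof}

\subsection{The Euclidean algorithm}

Let $A,B$ be disjoint non-empty blocks. For $\delta,\beta\geq0$, we set
\begin{equation}
    Y(A,B;\delta,\beta)\coloneqq\{\mu_A\leq\delta,\ \mu_B\geq\beta\}\subset\CP^n.
\end{equation}
Conjugation by the torus action does not affect properties (1) and (2) of Proposition~\ref{prop:exchange}. We can therefore apply these properties to any $(g,\mu_A)$-step or $(g,\mu_B)$-step of an exchange $g$.

\begin{proposition}\label{prop:euclid}
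Put $k=|A|$ and $l=|B|$, and assume that $\delta l<\beta k$. Then there are $r\leq k+l-1$, pairs of blocks $(A_j,B_j)$, caps $c_j\geq0$, and masses $F_j$ $(1\leq j\leq r)$ with the following properties.
\begin{enumerate}
    \item Let $g_j$ be any exchange of $A_j$ and $B_j$ with cap $c_j$. Then there is no sequence $x_0,\dots,x_r$ with $x_0\in Y(A,B;\delta,\beta)$ in which $(x_{j-1},x_j)$ is a $(g_j,F_j)$-step for every $j$.
    \item There are integers $u\geq1$ and $v\geq0$ with $ul>vk$ such that
    \begin{equation}
        c_1+\dots+c_r=\delta+\beta-(u\beta-v\delta).
    \end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $k+l$. Below, $(x_0,x_1)$ denotes a $(g_1,F_1)$-step with $x_0\in Y(A,B;\delta,\beta)$.

\emph{The case $k\leq l$.} The assumption implies $\delta<\beta$. Choose $B_1\subset B$ with $|B_1|=k$, and set $A_1=A$, $c_1=\delta$, and $F_1=\mu_A$. Since $\mu_A(x_0)\leq c_1$, the two masses are exchanged. Hence
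\begin{equation}
    \mu_{B_1}(x_0)=\mu_A(x_1)=\mu_A(x_0)\leq\delta.
\end{equation}
If $k=l$, this contradicts $\mu_B(x_0)\geq\beta$. We then take $r=1$ and $(u,v)=(1,0)$.

If $k<l$, the mass of $B\setminus B_1$ is unchanged, and we obtain
\begin{equation}
    x_1\in Y(A,B\setminus B_1;\delta,\beta-\delta).
\end{equation}
Since $\delta(l-k)<(\beta-\delta)k$, the induction hypothesis supplies the remaining moves, together with integers $u',v'$ satisfying $u'(l-k)>v'k$. The sum of all the caps is
\begin{equation}
    \delta+\bigl[\beta-\bigl(u'(\beta-\delta)-v'\delta\bigr)\bigr]=\delta+\beta-\bigl(u'\beta-(u'+v')\delta\bigr).
\end{equation}
Thus $(u,v)=(u',u'+v')$ satisfies (2).

\emph{The case $k>l$.} Choose $A_1\subset A$ with $|A_1|=l$, and set $B_1=B$, $c_1=\min(\delta,\beta)$, and $F_1=\mu_B$. If $\mu_{A_1}(x_0)<\beta$, then $\mu_{A_1}(x_0)\leq c_1$, and so
\begin{equation}
    \mu_B(x_1)=\mu_{A_1}(x_0)<\beta\leq\mu_B(x_0).
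\end{equation}
This is impossible for a step. Therefore $\mu_{A_1}(x_0)\geq\beta$. If $\delta<\beta$, this contradicts $\mu_A(x_0)\leq\delta$, and we take $r=1$ and $(u,v)=(1,0)$.

If $\delta\geq\beta$, the masses of $A\setminus A_1$ and of $B$ are unchanged, and we obtain
\begin{equation}
    x_1\in Y(A\setminus A_1,B;\delta-\beta,\beta).
\end{equation}
Since $(\delta-\beta)l<\beta(k-l)$, the induction hypothesis supplies the remaining moves, together with integers $u',v'$ satisfying $u'l>v'(k-l)$. The sum of all the caps is
\begin{equation}
    \beta+\bigl[\delta-\bigl(u'\beta-v'(\delta-\beta)\bigr)\bigr]=\delta+\beta-\bigl((u'+v')\beta-v'\delta\bigr).
\end{equation}
Thus $(u,v)=(u'+v',v')$ satisfies (2).
\end{proof}

\begin{corollary}\label{cor:upper}
If $\delta<k/N$, then $e_n(X_{k,\delta})\leq s\delta-\lfloor sk/N\rfloor$ for some integer $s\geq1$.
\end{corollary}

\begin{proof}
We have $X_{k,\delta}=Y(A,B;\delta,1-\delta)$, where $A=\{0,\dots,k-1\}$ and $B$ is the complementary block. The inequality $\delta l<\beta k$ becomes $\delta<k/N$. Apply Propositions~\ref{prop:euclid} and~\ref{prop:criterion}, and let the number $\eps$ in Proposition~\ref{prop:exchange} tend to zero. With $s\coloneqq u+v$, we get
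\begin{equation}
    e_n(X_{k,\delta})\leq 1-u(1-\delta)+v\delta=s\delta-(u-1).
\end{equation}
The inequality $ul>vk$ means $u>sk/N$. Hence $u-1\geq\lfloor sk/N\rfloor$.
\end{proof}

\begin{example}
Let $N=8$, $k=3$, and $1/3\leq\delta<3/8$. The pair $(k,l)$ runs through $(3,5)$, $(3,2)$, $(1,2)$, $(1,1)$. The caps are $\delta$, $1-2\delta$, $3\delta-1$, $3\delta-1$, and their sum is $5\delta-1$.
\end{example}

The same moves give a bound for sets without any symmetry. Recall that the Clifford torus is $\{\mu_0=\dots=\mu_n\}$.

\begin{proposition}
If a compact set $X\subset\CP^n$ is disjoint from the Clifford torus, then $e_n(X)\leq n/(n+1)$.
\end{proposition}

\begin{proof}
For $1\leq j\leq n$, let $g_j$ be an exchange of $\{j-1\}$ and $\{j\}$ with cap $1/N$, and let $F_j=\mu_j$. A $(g_j,F_j)$-step preserves every $\mu_i$. It can occur only if $\mu_{j-1}=\mu_j$ or if both of these masses exceed $1/N$. At any point, some $\mu_i$ is at most $1/N$. Along a sequence of $n$ steps, all the other masses must then be equal to this one. Such a sequence cannot start in $X$, so Proposition~\ref{prop:criterion} applies.
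\end{proof}

Theorem~\ref{thm:tube} with $k=1$ and $\delta\to1/N$ shows that this constant is optimal.

\section{Lower bound}\label{sec:lower}

In this section, we show that the Euclidean algorithm wastes no energy. We denote by $c_W$ the spectral invariant of the fundamental class of $W$. The labels (S1)--(S6) refer to Appendix~\ref{app:spectral}.

\begin{lemma}\label{lem:linear}
For integers $m_0,\dots,m_n$, we have
\begin{equation}
    c_{\CP^n}\Bigl(\sum_im_i\mu_i\Bigr)\geq\left\lceil\frac{m_0+\dots+m_n}{N}\right\rceil.
\end{equation}
\end{lemma}

\begin{proof}
Put $H=\sum_im_i\mu_i$. Every orbit of $H$ is $1$-periodic, so the $1$-periodic orbits form a connected family. The action is constant modulo $\bZ$ on this family, and it equals $m_0$ at the constant orbit $[1:0:\dots:0]$. Hence $c_{\CP^n}(H)\in\bZ$ by (S1).

The $N$ cyclic permutations of the coordinates are Hamiltonian diffeomorphisms. The pull-backs of $H$ under them commute with each other, and their sum is the constant $\sum_im_i$. By (S2), (S3), and (S4), we obtain $\sum_im_i\leq Nc_{\CP^n}(H)$.
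\end{proof}

\begin{proposition}\label{prop:lower}
For all integers $r,s\geq1$, we have $e_r(X_{k,\delta})\geq s\delta-\lfloor sk/N\rfloor$. If $\delta\geq k/N$, then $e_r(X_{k,\delta})=\infty$.
\end{proposition}

\begin{proof}
Set $A=\{0,\dots,k-1\}$. Let $K$ be a compactly supported Hamiltonian of energy $E$ on $\CP^n\times T^*\bT^r$ whose time-one map displaces $X_{k,\delta}\times\bT^r$. For a small $\eta\in(0,1)$, this map also displaces
\begin{equation}
    U\coloneqq\{\mu_A\leq\delta+\eta\}\times\{|p|\leq\eta\}.
\end{equation}
For a large $L$, we regard $K$ as a Hamiltonian on the closed manifold $W\coloneqq\CP^n\times V$, where $V\coloneqq\bT^r\times(\bR/L\bZ)^r$.

Choose a smooth function $P\leq0$ on $V$ that depends only on $p$, vanishes at $p=0$, and is less than $-s\delta-1$ outside $\{|p|\leq\eta\}$. For every $t>0$, the contractible $1$-periodic orbits of $tP$ are constant. By (S1), the number $c_V(tP)/t$ is a critical value of $P$. It depends continuously on $t$, so it is constant by Sard's theorem. Its value for small $t$ is $\max P=0$. Hence $c_V(P)=0$.

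Put $H_0\coloneqq s(\delta-\mu_A)+P$. Then $\{H_0\geq-\eta\}\subset U$. Choose a smooth function $h\colon\bR\to\bR$ with $h(t)\geq\max(t,0)$ and with $h(t)=0$ for $t\leq-\eta$. The function $h\circ H_0$ is non-negative, is supported in $U$, and is at least $H_0$. Using (S6), (S2), (S5), and Lemma~\ref{lem:linear} in this order, we obtain
\begin{equation}
\begin{split}
    E\geq c_W(h\circ H_0)\geq c_W(H_0)
    &=s\delta+c_{\CP^n}(-s\mu_A)+c_V(P)\\
    &\geq s\delta-\left\lfloor\frac{sk}{N}\right\rfloor.
\end{split}
\end{equation}

Finally, suppose that $\delta\geq k/N$. The map $\varphi_K^1$ also displaces $X_{k,\delta+\eta}\times\bT^r$. The bound for this larger tube is at least $s\eta$ for every $s$, which is a contradiction.
\end{proof}

\section{Displacement with one circle}\label{sec:onecircle}

In this section, we treat the cases in which one of the two blocks can be cut into pieces of the size of the other. A single periodic function is then sufficient.

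\subsection{Carrying a light block}

\begin{proposition}\label{prop:light}
Assume that $N=dk$ for an integer $d\geq2$ and that $\delta<1/d$. Then $\est(X_{k,\delta})\leq(d-1)\delta$.
\end{proposition}

\begin{proof}
Divide the coordinates into blocks $A_1,\dots,A_d$ of cardinality $k$, with $X_{k,\delta}=\{\mu_{A_1}\leq\delta\}$. Let $g_i$ be an exchange of $A_i$ and $A_{i+1}$ with cap $\delta$, and put $g\coloneqq g_{d-1}\circ\dots\circ g_1$. Then $\|g\|\leq(d-1)(\delta+\eps)$.

Let $x\in X_{k,\delta}$ have block masses $(a_1,\dots,a_d)$. Each exchange in turn meets the mass $a_1\leq\delta$ and moves it one place forward. Hence $gx$ has block masses $(a_2,\dots,a_d,a_1)$. For the periodic function $F\coloneqq\sum_ii\,\mu_{A_i}$, we get
\begin{equation}
    F(gx)-F(x)=(d-1)a_1-(a_2+\dots+a_d)=da_1-1<0.
\end{equation}
The result follows from Corollary~\ref{cor:criterion}.
\end{proof}

\subsection{Rotating and pushing}

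Put $l\coloneqq N-k$ and $B\coloneqq\{k,\dots,n\}$, so that $X_{k,\delta}=\{\mu_B\geq1-\delta\}$.

\begin{proposition}\label{prop:heavy}
Let $j\geq1$ be an integer with $jl\leq k$, and assume that $\delta<j/(j+1)$. Then $\est(X_{k,\delta})\leq\delta$. The displacing Hamiltonians can be chosen invariant under the unitary group of any given $k-jl$ of the coordinates $z_0,\dots,z_{k-1}$.
\end{proposition}

\begin{proof}
Divide the other $jl$ coordinates among $z_0,\dots,z_{k-1}$ into blocks $A_1,\dots,A_j$ of cardinality $l$. Set
\begin{equation}
    \nu\coloneqq\sum_{i=1}^j\mu_{A_i},\qquad F\coloneqq\sum_{i=1}^j(j-i)\mu_{A_i}.
\end{equation}
We have $\nu\leq\delta$ on $X_{k,\delta}$.

Consider the unitary map that moves the block $A_i$ to $A_{i-1}$ for $i\geq2$, moves $A_1$ to $A_j$, and fixes the remaining coordinates. Its eigenvalues are $j$-th roots of unity. It is therefore the time-one map of $K=Q(z)/|z|^2$, where $Q$ is a Hermitian form in the coordinates of $A_1\cup\dots\cup A_j$ with eigenvalues in $\{0,\frac1j,\dots,\frac{j-1}{j}\}$. The function $K$ commutes with $\nu$ and satisfies $0\leq K\leq\frac{j-1}{j}\nu$.

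Choose a smooth function $\chi\colon\bR\to[0,1]$ that equals $1$ near $[0,\delta]$ and vanishes on $[\delta+\eps,\infty)$. Let $g_1$ be the time-one map of $\chi(\nu)K$. It agrees with the unitary map on $\{\nu\leq\delta\}$, and
\begin{equation}
    \|g_1\|\leq\frac{j-1}{j}(\delta+\eps).
\end{equation}
Let $g_2$ be an exchange of $A_j$ and $B$ with cap $\delta/j$. We need only the following three properties of it.
\begin{enumerate}
    \item[(a)] We have $\|g_2\|\leq\delta/j+\eps$.
    \item[(b)] The map $g_2$ preserves $\mu_{A_1},\dots,\mu_{A_{j-1}}$, and hence $F$.
    \item[(c)] The image of $X_{k,\delta}\cap\{\mu_{A_j}\leq\delta/j\}$ under $g_2$ is disjoint from $X_{k,\delta}$.
\end{enumerate}
Property (c) holds because $\mu_B\leq\delta/j<1-\delta$ on this image.

Put $g\coloneqq g_2\circ g_1$, so that $\|g\|\leq\delta+2\eps$. Let $x\in X_{k,\delta}$ and write $a_i=\mu_{A_i}(x)$. The point $g_1x$ lies in $X_{k,\delta}$ and has block masses $(a_2,\dots,a_j,a_1)$. By (b),
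\begin{equation}
    F(gx)-F(x)=(a_2+\dots+a_j)-(j-1)a_1=\nu(x)-ja_1.
\end{equation}
If this difference vanishes, then $\mu_{A_j}(g_1x)=a_1=\nu(x)/j\leq\delta/j$, and $gx\notin X_{k,\delta}$ by (c). Thus Corollary~\ref{cor:criterion} applies.

The functions $F$ and $\chi(\nu)K$ and the Hamiltonian of $g_2$ are invariant under the stated unitary group. The same is then true of the Hamiltonian constructed from them in the proof of Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Proofs of the results in projective space}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
For $\delta<k/N$, the expression $s\delta-\lfloor sk/N\rfloor$ tends to $-\infty$ as $s\to\infty$, so the maximum in \eqref{eq:formula} exists. Proposition~\ref{prop:lower} gives the lower bound for every $r$, as well as the last assertion. Corollary~\ref{cor:upper} gives the upper bound for $r\geq n$.

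If $N=dk$, then Proposition~\ref{prop:light} bounds $e_1$ by $(d-1)\delta$, which is the term $s=d-1$ of \eqref{eq:formula}. If $l=N-k$ divides $N$, we apply Proposition~\ref{prop:heavy} with $j=k/l$, for which $j/(j+1)=k/N$. It bounds $e_1$ by $\delta$, which is the term $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Propositions~\ref{prop:heavy} and~\ref{prop:lower}, with $k=j=n$ and $s=1$, give $\est(B_\Delta)=\Delta$. Propositions~\ref{prop:light} and~\ref{prop:lower}, with $k=1$, $\delta=1-\Delta$, and $s=n$, give $\est(\CP^n\setminus\Int B_\Delta)=n(1-\Delta)$. Both sets contain $\partial B_\Delta$, so these values are upper bounds for $\est(\partial B_\Delta)$. The reverse inequalities are \eqref{eq:DG}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equivariant}]
If $\Delta<j/(j+1)$, then Proposition~\ref{prop:heavy} with $k=n$ gives invariant displacing Hamiltonians of energy arbitrarily close to $\Delta$. No energy below $\Delta$ is possible, by Theorem~\ref{thm:ball}.

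Conversely, let $\CP^j$ be the subspace on which the $n-j$ coordinates vanish. Then $\CP^j\times T^*S^1$ is a connected component of the fixed locus of $U(n-j)$. The flow of an invariant Hamiltonian preserves it and restricts to a Hamiltonian flow on it. Hence $B_\Delta\cap\CP^j$, which is a standard ball of capacity $\Delta$ in $\CP^j$, is stably displaceable. Proposition~\ref{prop:lower} then gives $\Delta<j/(j+1)$.
\end{proof}

\subsection{Balls in closed manifolds}\label{subsec:general}

We identify $\Int B^{2n}(1)$ equivariantly with the complement of a hyperplane in $\CP^n$. In the coordinates $w_1,\dots,w_n$ of the ball, the masses are $I_i\coloneqq\pi|w_i|^2$. The only map in Proposition~\ref{prop:heavy} that leaves the ball is $g_2$, and we replace it by the following one.

\begin{lemma}\label{lem:push}
Let $0<\delta<n/(n+1)$ and $\eps'>0$. There is $g_2\in\Ham(\Int B^{2n}(1))$ with $\|g_2\|\leq\delta/n+\eps'$ that preserves $I_1,\dots,I_{n-1}$ and maps $B^{2n}(\delta)\cap\{I_n\leq\delta/n\}$ into the complement of $B^{2n}(\delta)$.
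\end{lemma}

\begin{proof}
Put $c\coloneqq\delta/n$ and $\beta\coloneqq1-\delta$, so that $c<\beta$. Choose $\eps>0$ so small that
\begin{equation}\label{eq:room}
    (1+\eps)(c+\eps)+\eps<\beta,\qquad(1+\eps)(c+\eps)\leq c+\eps'.
\end{equation}
In the $w_n$-plane, we write $I=I_n$, let $\phi\in\bR/\bZ$ be the angle, and set $D(a)\coloneqq\{I\leq a\}$.

We start from Hofer's displacement of a disc~\cite{Hofer}. An open rectangle of area $2+\eps$ contains two disjoint rounded squares of area $1$ placed side by side. A linear Hamiltonian, cut off near the boundary of the rectangle and taking values in $[0,1+\eps]$, translates the first square onto the second. Choose an arc from the first square to the boundary that misses the second. By Moser's theorem, we can identify the rectangle with $\Int D(2+\eps)$ so that the first square becomes $D(1)$ and the arc lies in $\{\phi=0\}$. After rescaling, we obtain a smooth family of Hamiltonians $H_a$ $(a>0)$, supported in $\Int D((2+\eps)a)$ and with values in $[0,(1+\eps)a]$, such that
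\begin{equation}
    E_a\coloneqq\varphi^1_{H_a}(D(a))\subset\{a<I<(2+\eps)a,\ 0<\phi<1\}.
\end{equation}

Now set $L\coloneqq1-(I_1+\dots+I_{n-1})$. The open unit ball is $\{I<L\}$, and $B^{2n}(\delta)$ is $\{I\leq L-\beta\}$. Choose a smooth positive function $a(L)$ on $[\beta-\eps/2,1]$ with
\begin{equation}
    \min(c,L-\beta)<a(L)\leq\min(c,L-\beta)+\eps,
\end{equation}
and put $t(L)\coloneqq L-\beta+\eps-a(L)\geq0$. By \eqref{eq:room}, we have $(2+\eps)a(L)+t(L)<L$. Hence the translates of $E_{a(L)}$ in the $I$-direction by amounts in $[0,t(L)]$ stay in the slit annulus $\{a(L)<I<L,\ 0<\phi<1\}$. The last of these translates lies in $\{I>L-\beta\}$.

On the slit annulus, this translation is generated by $\pm t(L)\phi$. Cutting off this function away from the translates, smoothly in $L$, we obtain a Hamiltonian $H'_L$ with compact support in the slit annulus.

We multiply $H_{a(L)}$ and $H'_L$ by a function of $L$ with values in $[0,1]$ that vanishes near $\beta-\eps/2$ and equals $1$ on $[\beta,1]$. This gives two compactly supported Hamiltonians on the open ball. Let $d$ and $h$ be their respective time-one maps. Both preserve $I_1,\dots,I_{n-1}$ and move $w_n$ by the planar flow with $L$ frozen.

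Put $g_2\coloneqq hdh^{-1}$. Then $\|g_2\|=\|d\|\leq(1+\eps)(c+\eps)\leq c+\eps'$. At a point of $B^{2n}(\delta)\cap\{I\leq c\}$, we have $L\geq\beta$ and $w_n\in D(a(L))$. The coordinate $w_n$ is therefore fixed by $h^{-1}$, sent into $E_{a(L)}$ by $d$, and then sent into $\{I>L-\beta\}$ by $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
After rescaling the symplectic form, we may assume that $R=1$. We repeat the proof of Proposition~\ref{prop:heavy} with $k=j=n$ and $\delta=\Delta$ on the manifold $M=\Int B^{2n}(1)$. The function $F$ is periodic on $M$, the Hamiltonian $\chi(\nu)K$ has compact support in $M$, and Lemma~\ref{lem:push} provides a map $g_2$ with properties (a), (b), and (c). By Corollary~\ref{cor:criterion}, the stable displacement energy of $B^{2n}(\Delta)$ in $M$ is at most $\Delta$. Extending the Hamiltonians by zero gives the same bound in $W$.

The opposite inequality is Usher's theorem \cite[Corollary~1.3]{Usher}, by which the stable displacement energy of a compact subset of a closed symplectic manifold is at least the Gromov width of its interior.
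\end{proof}

\appendix

\section{Spectral invariants}\label{app:spectral}

Let $W$ be $\CP^n$, a standard symplectic torus, or a product of these. Floer theory associates with each Hamiltonian $H$ on $W$ a real number $c_W(H)$, the spectral invariant of the fundamental class~\cite{Schwarz,Oh}. We need it only for autonomous Hamiltonians. We follow the sign convention of \cite{EP}, in which $c_W(H)=\max H$ for $C^2$-small $H$. The properties used in Section~\ref{sec:lower} are the following.
\begin{enumerate}
    \item[(S1)] The number $c_W(H)$ is the action of a capped contractible $1$-periodic orbit of $H$.
    \item[(S2)] We have $c_W(0)=0$ and $\min(H-K)\leq c_W(H)-c_W(K)\leq\max(H-K)$.
    \item[(S3)] We have $c_W(H\circ g)=c_W(H)$ for $g\in\Ham(W)$.
    \item[(S4)] If $H$ and $K$ Poisson commute, then $c_W(H+K)\leq c_W(H)+c_W(K)$.
    \item[(S5)] For $H_i\colon W_i\to\bR$, we have $c_{W_1\times W_2}(H_1+H_2)=c_{W_1}(H_1)+c_{W_2}(H_2)$.
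    \item[(S6)] If $H\geq0$ and $g\in\Ham(W)$ displaces $\supp H$, then $c_W(H)\leq\|g\|$.
\end{enumerate}
For (S1)--(S4), see \cite[\S3]{EP}. The product formula (S5) is \cite[Theorem~5.1]{EP}. The inequality (S6) is \cite[Proposition~3.1]{Usher}, where the opposite sign convention is used.

\begin{thebibliography}{BEP04}

\bibitem[ABM14]{ABM}
M.~Abreu, M.~S.~Borman, and D.~McDuff.
Displacing Lagrangian toric fibers by extended probes.
\emph{Algebr. Geom. Topol.} 14 (2014), 687--752.

\bibitem[BEP04]{BEP}
P.~Biran, M.~Entov, and L.~Polterovich.
Calabi quasimorphisms for the symplectic ball.
\emph{Commun. Contemp. Math.} 6 (2004), 793--802.

\bibitem[CZ24]{CZ}
D.~Cant and J.~Zhang.
On the spectral capacity of submanifolds.
arXiv:2409.14142.

\bibitem[DG26]{DG}
A.~Dickstein and Y.~Ganor.
Relative symplectic cohomology in complex projective spaces.
arXiv:2606.17370.

\bibitem[EP09]{EP}
M.~Entov and L.~Polterovich.
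Rigid subsets of symplectic manifolds.
\emph{Compos. Math.} 145 (2009), 773--826.

\bibitem[Gro85]{Gromov}
M.~Gromov.
Pseudo holomorphic curves in symplectic manifolds.
\emph{Invent. Math.} 82 (1985), 307--347.

\bibitem[GS80]{GS}
V.~Guillemin and S.~Sternberg.
The moment map and collective motion.
\emph{Ann. Physics} 127 (1980), 220--253.

\bibitem[Hof90]{Hofer}
H.~Hofer.
On the topological properties of symplectic maps.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 25--38.

\bibitem[McD11]{McDuff}
D.~McDuff.
Displacing Lagrangian toric fibers via probes.
In: \emph{Low-dimensional and symplectic topology}, Proc. Sympos. Pure Math. 82, Amer. Math. Soc., 2011, 131--160.

\bibitem[Oh05]{Oh}
Y.-G.~Oh.
Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds.
In: \emph{The breadth of symplectic and Poisson geometry}, Progr. Math. 232, Birkh\"auser, 2005, 525--570.

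\bibitem[Sch06]{Schlenk}
F.~Schlenk.
Applications of Hofer's geometry to Hamiltonian dynamics.
\emph{Comment. Math. Helv.} 81 (2006), 105--121.

\bibitem[Sch00]{Schwarz}
M.~Schwarz.
On the action spectrum for closed symplectically aspherical manifolds.
\emph{Pacific J. Math.} 193 (2000), 419--461.

\bibitem[Ush10]{Usher}
M.~Usher.
The sharp energy-capacity inequality.
\emph{Commun. Contemp. Math.} 12 (2010), 457--473.

\bibitem[Var21]{Var}
U.~Varolgunes.
Mayer--Vietoris property for relative symplectic cohomology.
\emph{Geom. Topol.} 25 (2021), 547--642.

\end{thebibliography}

\end{document}
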